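\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\class}{\mathcal{K}}
\newcommand{\isom}{\mathcal{I}}
\newcommand{\corr}{\mathcal{R}}
\newcommand{\Logic}[1]{\mathcal{L}_{#1\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\weakneg}{neg}
\DeclareMathOperator{\good}{Good}

\begin{document}

\title[Closed trees and Scott sentences]{Closed trees and Scott sentences for distances between metric structures}
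\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach--Mazur distance, Gromov--Hausdorff distance, infinitary logic, Kadets distance, metric model theory, Scott sentence}
\subjclass[2020]{03C66, 03C75}

\begin{abstract}
Hirvonen and Puljuj\"arvi showed that the distance to a separable metric structure is described by Scott sentences, which lie in $\Logic{\omega_2}$ for positive distances and in $\Logic{\omega_1}$ for distance $0$. We give a short proof based on a derivative of Cantor--Bendixson type on closed sets of finite tuples. The proof needs no games, and a single family of sentences serves both for approximate isomorphisms and for correspondences.
\end{abstract}

\maketitle

\section{Introduction}

Scott~\cite{Scott} described each countable structure, up to isomorphism among countable structures, by a sentence of $\Logic{\omega_1}$. For metric and Banach spaces one would also like sentences saying that a space lies within a given distance of a fixed one.

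Distance $0$ has been treated several times. Ben Yaacov et al.~\cite{BYDNT} found Scott sentences for the Gromov--Hausdorff and Kadets distances, and Hanson~\cite{Hanson} extended their analysis to the Lipschitz and Banach--Mazur distances. C\'uth, Doucha and Kurka~\cite{CDK} used games to show that such distance-$0$ classes are Borel. Recently Aubone, Due\~nez and Iovino~\cite{ADI} proved a Scott theorem for approximate equivalence of countable real-valued structures. Positive distances were captured by Hirvonen and Puljuj\"arvi~\cite{HP}, in an infinitary form of the logic of Henson~\cite{Henson}. We reprove their main result \cite[Corollaries 6.6, 6.11, 6.19 and 6.21]{HP}, including its bounds on the size of the sentences.

\begin{theorem*}
Let $L$ be a countable vocabulary with approximations for a class $\class$, and let $\A\in\class$ be separable. There are sentences $\sigma_\eps\in\Logic{\omega_2}$, $\eps\geq0$, and $\sigma_{0^+}\in\Logic{\omega_1}$ such that the following hold for all separable $\B\in\class$.
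\begin{enumerate}
\item If $\isom$ is an isomorphism notion for which $L$ is good, then $\B\models\sigma_\eps$ if and only if there is an $\eps$-isomorphism $\A\to\B$, and $\B\models\sigma_{0^+}$ if and only if $d_\isom(\A,\B)=0$.
\item If $\corr$ is a correspondence notion and the atomic formulae are equicontinuous, then $d_\corr(\A,\B)<\eps$ if and only if $\B\models\sigma_\delta$ for some $\delta\in(0,\eps)$, and $\B\models\sigma_{0^+}$ if and only if $d_\corr(\A,\B)=0$.
\end{enumerate}
\end{theorem*}

Equicontinuity holds for both correspondence notions studied in~\cite{HP}, but it is not among the axioms listed there. It cannot simply be omitted: Remark~\ref{rem:counter} shows that (ii) would then be false.

The proof in~\cite{HP} goes through four Ehrenfeucht--Fra\"iss\'e games and four Scott ranks. In the function games each move has its own precision and its own set of test formulae. These parameters have to be tracked when strategies are moved to dense sets, reversed and composed.

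We instead fix one dense sequence in $\A$ and consider the tuples of $\B$ that satisfy its atomic diagram with error $\eps$. They form a closed tree, and the question is whether this tree has a branch all of whose tails are dense. We repeatedly discard the tuples that cannot be extended towards every point, \emph{even after an arbitrarily small perturbation}. Allowing the perturbation keeps all the sets closed, so the process stops at a countable stage by separability. The process also depends only on the topology, so homeomorphisms and open correspondences respect it. These two observations replace the work with strategies. The games themselves, which \cite{HP} also studies between nonseparable structures, are not considered here.

Several ingredients are borrowed. The stabilisation argument is that of Cantor and Bendixson. The sentence $\sigma_\eps$ is modelled on Vaught's approximations of game sentences~\cite{Vaught}, and $\sigma_{0^+}$ has the shape of Scott's sentence, with the slack in the error used in~\cite{HP}. Tail-dense sequences and approximate back-and-forth constructions appear in~\cite{BYDNT}, and Bejarano~\cite{Bej} builds Scott sentences from closures of orbits. Lemmata~\ref{lem:iso} and~\ref{lem:corr} are counterparts of Hanson's observation~\cite{Hanson} that functional and uniformly uniformly continuous distortion systems are regular.

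Section~\ref{sec:logic} recalls the setting and section~\ref{sec:examples} the examples. Section~\ref{sec:trees} contains two lemmata on trees, and in section~\ref{sec:scott} we write down the sentences and prove the theorem. The proof takes only definitions from~\cite{HP}.

\section{Logics with Approximations}\label{sec:logic}

Fix a countable vocabulary $L$, a class $\class$ of nonempty $L$-structures, and a countable dense set $D\subseteq[0,\infty)$ closed under sums and nonnegative differences.\footnote{Countability is implicit in~\cite{HP}, where the $\Logic{\omega_1}$-sentences contain conjunctions over atomic formulae and over $D$. As in the proofs there, we subtract errors freely, and formulae that the axioms declare equivalent are interchangeable inside approximations and weak negations.} The letters $\eps,\delta,\gamma,\eta$ range over $D$. Formulae of $\Logic{\kappa}$ have finitely many free variables and are built from atomic formulae by $\forall$, $\exists$, and conjunctions and disjunctions of size $<\kappa$.

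We assume that $L$ has approximations for $\class$ \cite[Definition 2.1]{HP}. Thus each atomic $\varphi$ has atomic \emph{approximations} $\varphi^\eps$ and an atomic \emph{weak negation} $\weakneg(\varphi)$ in the same variables, and the following hold in $\class$.
\begin{enumerate}[label=(V\arabic*)]
\item $\varphi^0\equiv\varphi$, $(\varphi^\eps)^\delta\equiv\varphi^{\eps+\delta}$ and $\varphi\equiv\bigwedge_{\delta>0}\varphi^\delta$.
\item $\neg\varphi\equiv\bigvee_{\delta>0}\weakneg(\varphi^\delta)$ and $(\weakneg(\varphi^{\eps+\delta}))^\eps\equiv\weakneg(\varphi^\delta)$.
\item Each structure carries a complete metric $d$, and for $r\in D$ the relation $d(u,v)\leq r$ is expressed by an atomic formula.\footnote{We take it to be the same formula in all structures, as it is in the examples of~\cite{HP}; see also Remark~\ref{rem:metric}.}
\end{enumerate}
By (V1), $\varphi^\delta$ implies $\varphi^\eps$ when $\delta\leq\eps$. By (V2) and De Morgan's laws, negation and implication are expressible in $\Logic{\omega_1}$. Tuples carry the maximum metric.

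\begin{definition}
A relation $R\subseteq X\times Y$ between metric spaces is
\begin{enumerate}
\item \emph{almost total} if its domain is dense in $X$ and its range is dense in $Y$;
\item \emph{bi-open} if its domain is $X$, its range is $Y$, and images of open sets under $R$ and under $R^{-1}$ are open.
\end{enumerate}
For $\A,\B\in\class$, a relation $R\subseteq\A\times\B$ is \emph{$\eps$-preserving} if
\[
\A\models\varphi(\bar a)\implies\B\models\varphi^\eps(\bar b)
\]
whenever $\varphi$ is atomic and $(a_i,b_i)\in R$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:inverse}
If $R$ is $\eps$-preserving, then so is $R^{-1}$.
\end{lemma}
\begin{proof}
Let $(a_i,b_i)\in R$ and $\A\not\models\varphi^\eps(\bar a)$. By (V2), $\A\models\weakneg(\varphi^{\eps+\delta})(\bar a)$ for some $\delta>0$. Hence $\B\models\weakneg(\varphi^\delta)(\bar b)$, and so $\B\not\models\varphi(\bar b)$.
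\end{proof}

\subsection{Isomorphism notions}

An isomorphism notion $\isom$ specifies a class of \emph{$\eps$-isomorphisms} for each $\eps$, and $d_\isom(\A,\B)$ is the infimum of those $\eps$ for which there is one from $\A$ to $\B$. Of the assumption that $L$ is good for $(\class,\isom)$ we need the following.
\begin{enumerate}[label=(I\arabic*)]
\item The $\eps$-isomorphisms are exactly the $\eps$-preserving surjections.
\item For $\A\in\class$, atomic $\varphi$ and $\eta>0$ there is $r>0$ such that $\A\models\varphi(\bar a)$ and $d(\bar a,\bar a')<r$ imply $\A\models\varphi^\eta(\bar a')$.
\item If $\{(a_n,b_n)\mid n<\omega\}$ is $\eps$-preserving, then $(a_n)$ is Cauchy if and only if $(b_n)$ is.
\end{enumerate}
These are contained in Definitions 2.5(v), 2.8(i),(iv) and 2.8(v) of~\cite{HP}, respectively. By (I2) and (V1), \emph{atomic formulae define closed sets}.

\begin{lemma}\label{lem:iso}
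Assume (I1)--(I3). The closure $f$ of an almost total $\eps$-preserving relation $R\subseteq\A\times\B$ is a homeomorphism and an $\eps$-isomorphism. In particular, every $\eps$-isomorphism is bi-open.
\end{lemma}
\begin{proof}
Let $(a_i,b_i)\in f$, $\A\models\varphi(\bar a)$ and $\eta>0$. Choose $R$-related tuples $\bar a^j\to\bar a$ and $\bar b^j\to\bar b$. For large $j$ we have $\A\models\varphi^\eta(\bar a^j)$, and hence $\B\models\varphi^{\eps+\eta}(\bar b^j)$. By closedness $\B\models\varphi^{\eps+\eta}(\bar b)$. As $\eta$ was arbitrary, $f$ is $\eps$-preserving.

If $(a_n,b_n)\in f$ and one of the two sequences converges, then so does the other, by (I3) and completeness. So the domain and range of $f$ are closed, and therefore equal $\A$ and $\B$. If also $(a,b)\in f$, then applying (I3) to $(a_0,b_0),(a,b),(a_1,b_1),(a,b),\dots$ shows that $a_n\to a$ if and only if $b_n\to b$. Thus $f$ is a bijection (take constant sequences) and a homeomorphism, and (I1) applies.
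\end{proof}

\subsection{Correspondence notions}

A correspondence notion $\corr$ specifies a class of almost total relations, the \emph{$\eps$-correspondences}, for each $\eps$, and $d_\corr$ is defined from them as above. Of \cite[Definition 2.12]{HP} we need only the following, which comes from its items (iv) and (v).
\begin{enumerate}[label=(C\arabic*)]
\item $d_\corr(\A,\B)<\eps$ if and only if, for some $\delta<\eps$, there is an almost total $\delta$-preserving relation between $\A$ and $\B$.
\end{enumerate}
We say that the atomic formulae are \emph{equicontinuous} if
\begin{enumerate}[label=(C\arabic*),start=2]
\item condition (I2) holds with $r$ independent of $\varphi$.
\end{enumerate}
In this case too they define closed sets.

\begin{lemma}\label{lem:corr}
Assume (C2), and let $\delta<\eps$. Every almost total $\delta$-preserving relation $R\subseteq\A\times\B$ is contained in a bi-open $\eps$-preserving relation.
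\end{lemma}
\begin{proof}
Choose $\eta>0$ with $\delta+2\eta\leq\eps$, and $r$ that works for $\eta$ in both structures. The open $r$-neighbourhood of $R$ in $\A\times\B$ is $(\eta+\delta+\eta)$-preserving. It is an open set with domain $\A$ and range $\B$, so it is bi-open.
\end{proof}

\section{Examples}\label{sec:examples}

Four distances are put in this form in \cite[Section 3]{HP}. The Lipschitz and Banach--Mazur distances come from isomorphism notions. The $\eps$-isomorphisms are the $e^\eps$-bi-Lipschitz bijections, required to be linear in the second case.

The Gromov--Hausdorff and Kadets distances come from correspondence notions. For the former, an atomic formula bounds $d(u,v)$ from above or below, and its $\eta$-approximation relaxes the bound by $2\eta$. For the latter, the structures are unit balls, an atomic formula bounds $\|\sum_i\lambda_iv_i\|$ where $\sum_i|\lambda_i|\leq1$, and the bound is relaxed by $\eta$. In both cases the triangle inequality gives (C2) with $r=\eta$.

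\section{Closed Trees}\label{sec:trees}

Let $X$ and $Y$ be nonempty complete separable metric spaces. We regard $X^{<\omega}$ as the topological disjoint union of the spaces $X^n$, so it has a countable base. A \emph{tree} is a subset of $X^{<\omega}$ closed under initial segments, and a \emph{branch} is an infinite sequence whose finite initial segments all lie in the tree. A sequence is \emph{tail-dense} if it enters every nonempty open set infinitely often.

\begin{definition}
Let $s\in X^n$, $y\in X$ and $r>0$. A tuple $t=(t_0,\dots,t_m)$ \emph{$r$-extends $s$ towards $y$} if
\[
m\geq n,\qquad d(s_i,t_i)\leq r\ \text{ for all }i<n,\qquad d(y,t_m)\leq r.
\]
The \emph{derivative} $S'$ of $S\subseteq X^{<\omega}$ is the set of all $s\in X^{<\omega}$ such that, for every $y\in X$ and $r>0$, some $t\in S$ $r$-extends $s$ towards $y$. For $T\subseteq X^{<\omega}$ and $\alpha<\omega_1$, let
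\[
T^\alpha=T\cap\bigcap_{\beta<\alpha}(T^\beta)'.
\]
\end{definition}

The derivative is monotone in $S$, and $S'$ is always closed by the triangle inequality.

\begin{lemma}\label{lem:branch}
Let $T\subseteq X^{<\omega}$ be a closed tree. Then $T^\alpha=T^{\alpha+1}$ for all sufficiently large $\alpha<\omega_1$, and the following are equivalent.
\begin{enumerate}
\item $T$ has a tail-dense branch.
\item The empty tuple lies in $T^\alpha$ for all $\alpha<\omega_1$.
\item There is a nonempty $S\subseteq T$ with $S\subseteq S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $T^\alpha$ are closed and decreasing. If $T^\alpha\neq T^{\alpha+1}$, some basic open set meets $T^\alpha$ and misses $T^{\alpha+1}$. Each basic open set does this for at most one $\alpha$, which proves the first claim.

(i)$\Rightarrow$(ii). The set $S$ of finite initial segments of a tail-dense branch satisfies $S\subseteq S'$. By induction, $S\subseteq T^\alpha$ for all $\alpha$.

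(ii)$\Rightarrow$(iii). Take $S=T^\alpha$, where $T^\alpha=T^{\alpha+1}$.

(iii)$\Rightarrow$(i). Fix a tail-dense sequence $(y_k)$ in $X$. Choose $s^0,s^1,\ldots\in S$ so that $s^{k+1}$ $2^{-k}$-extends $s^k$ towards $y_k$. The lengths increase strictly, and each limit $b_i=\lim_k s^k_i$ exists by completeness. Since $T$ is a closed tree, $(b_0,\dots,b_{n-1})=\lim_k s^k\res n$ lies in $T$ for all $n$. If $i_k$ is the last index of $s^{k+1}$, then $d(y_k,b_{i_k})\leq\sum_{j\geq k}2^{-j}\to0$. Hence the branch $(b_i)$ is tail-dense.
\end{proof}

For $R\subseteq X\times Y$ and $S\subseteq X^{<\omega}$, let $R[S]$ be the set of tuples in $Y^{<\omega}$ that are coordinatewise $R$-related to a member of $S$ of the same length.

\begin{lemma}\label{lem:transfer}
Let $R\subseteq X\times Y$ be bi-open, $T\subseteq X^{<\omega}$ and $U\subseteq Y^{<\omega}$. If $R[T]\subseteq U$, then $R[T^\alpha]\subseteq U^\alpha$ for all $\alpha<\omega_1$.
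\end{lemma}
\begin{proof}
By induction on $\alpha$, it suffices to show that $R[S']\subseteq(R[S])'$ for every $S$. Let $s\in S'$ be related to $u\in Y^n$, and let $z\in Y$ and $r>0$. Choose $y$ with $(y,z)\in R$. The images under $R^{-1}$ of the open $r$-balls around $u_0,\dots,u_{n-1},z$ are neighbourhoods of $s_0,\dots,s_{n-1},y$. As $s\in S'$, there is $(t_0,\dots,t_m)\in S$ with $m\geq n$ such that $t_0,\dots,t_{n-1},t_m$ lie in these respective neighbourhoods. Replace these entries by related points of the corresponding balls, and the other entries by any related points. The result lies in $R[S]$ and $r$-extends $u$ towards $z$.
\end{proof}

\section{Scott Sentences}\label{sec:scott}

\subsection{The construction}

Assume that atomic formulae define closed sets in the members of $\class$. Fix a separable $\A\in\class$ and a tail-dense sequence $(a_n)$ in $\A$.

\begin{definition}\label{def:formulae}
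Let $\Delta_{\eps,n}(v_0,\dots,v_{n-1})$ be the conjunction of all $\varphi^\eps(v_{i_1},\dots,v_{i_k})$ such that $\varphi$ is atomic, $i_1,\dots,i_k<n$ and $\A\models\varphi(a_{i_1},\dots,a_{i_k})$. By recursion on $\alpha<\omega_1$, let $\theta^\alpha_{\eps,n}(v_0,\dots,v_{n-1})$ be the $\Logic{\omega_1}$-formula
\begin{multline*}
\Delta_{\eps,n}(\bar v)\land\bigwedge_{\beta<\alpha}\ \bigwedge_{r\in D\setminus\{0\}}\forall u\bigvee_{m\geq n}\exists w_0\dots\exists w_m\\
\Big(\theta^\beta_{\eps,m+1}(\bar w)\land\bigwedge_{i<n}d(v_i,w_i)\leq r\ \land\ d(u,w_m)\leq r\Big).
\end{multline*}
For separable $\B\in\class$, let $T_\eps(\B)=\bigcup_{n<\omega}\{s\in\B^n\mid\B\models\Delta_{\eps,n}(s)\}$.
\end{definition}

The set $T_\eps(\B)$ is a closed tree that grows with $\eps$, and $(b_n)$ is a branch of it exactly when $\{(a_n,b_n)\mid n<\omega\}$ is $\eps$-preserving. Write $T^\alpha_\eps(\B)$ for $(T_\eps(\B))^\alpha$. The recursion for the formulae transcribes the one for these sets, so
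\[
\B\models\theta^\alpha_{\eps,n}(s)\iff s\in T^\alpha_\eps(\B)\qquad\text{for all }s\in\B^n.
\]

\begin{definition}
Using Lemma~\ref{lem:branch} and the countability of $D$, fix $\rho<\omega_1$ such that $T^\rho_\eps(\A)=T^{\rho+1}_\eps(\A)$ for all $\eps\in D$. Let
\begin{align*}
\sigma_\eps&=\bigwedge_{\alpha<\omega_1}\theta^\alpha_{\eps,0},\\
\sigma_{0^+}&=\bigwedge_{\eps>0}\Big(\theta^\rho_{\eps,0}\land\bigwedge_{\delta<\eps}\bigwedge_{n<\omega}\forall v_0\dots\forall v_{n-1}\,\big(\theta^\rho_{\delta,n}\to\theta^{\rho+1}_{\eps,n}\big)\Big).
\end{align*}
Then $\sigma_\eps\in\Logic{\omega_2}$ and $\sigma_{0^+}\in\Logic{\omega_1}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\B\in\class$ be separable. All relations below are between $\A$ and $\B$.
\begin{enumerate}
\item If there is a bi-open $\eps$-preserving relation, then $\B\models\sigma_\eps$.
\item If $\B\models\sigma_\eps$, then there is an almost total $\eps$-preserving relation.
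\item If there is a bi-open $\eta$-preserving relation for every $\eta>0$, then $\B\models\sigma_{0^+}$.
\item If $\B\models\sigma_{0^+}$, then $\B\models\sigma_\eps$ for every $\eps>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $R\subseteq\B_1\times\B_2$ is a bi-open $\eta$-preserving relation between separable members of $\class$, and that $\delta+\eta\leq\eps$. Then $R[T_\delta(\B_1)]\subseteq T_\eps(\B_2)$ by (V1), so Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:transfer}
R[T^\alpha_\delta(\B_1)]\subseteq T^\alpha_\eps(\B_2)\qquad\text{for all }\alpha<\omega_1.
\end{equation}

(i) The sequence $(a_n)$ is a tail-dense branch of $T_0(\A)$. By Lemma~\ref{lem:branch}, the empty tuple lies in every $T^\alpha_0(\A)$. By~\eqref{eq:transfer}, it lies in every $T^\alpha_\eps(\B)$.

(ii) By Lemma~\ref{lem:branch}, $T_\eps(\B)$ has a tail-dense branch $(b_n)$. The relation $\{(a_n,b_n)\mid n<\omega\}$ is as required.

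(iii) By (i), $\B\models\theta^\rho_{\eps,0}$ for all $\eps>0$. Given $\delta<\eps$, choose $\eta>0$ with $\delta+2\eta\leq\eps$ and a bi-open $\eta$-preserving $R\subseteq\A\times\B$. By Lemma~\ref{lem:inverse}, we may apply~\eqref{eq:transfer} to $R^{-1}$ as well as to $R$. Since $R$ has range $\B$, the choice of $\rho$ gives
\[
T^\rho_\delta(\B)\subseteq R\big[R^{-1}[T^\rho_\delta(\B)]\big]\subseteq R[T^\rho_{\delta+\eta}(\A)]=R[T^{\rho+1}_{\delta+\eta}(\A)]\subseteq T^{\rho+1}_\eps(\B).
\]
This is what the implications in $\sigma_{0^+}$ assert.

(iv) Let $S=\bigcup_{\delta<\eps}T^\rho_\delta(\B)$. This subset of $T_\eps(\B)$ contains the empty tuple. Given $\delta<\eps$, choose $\gamma$ with $\delta<\gamma<\eps$. Then
\[
T^\rho_\delta(\B)\subseteq T^{\rho+1}_\gamma(\B)\subseteq(T^\rho_\gamma(\B))'\subseteq S'.
\]
So $S\subseteq S'$, and $\B\models\sigma_\eps$ by Lemma~\ref{lem:branch}.
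\end{proof}

\subsection{Isomorphism and correspondence notions}

The next two corollaries make up the theorem of the introduction.

\begin{corollary}\label{cor:iso}
Assume (I1)--(I3), and let $\B\in\class$ be separable. Then $\B\models\sigma_\eps$ if and only if there is an $\eps$-isomorphism $\A\to\B$, and $\B\models\sigma_{0^+}$ if and only if $d_\isom(\A,\B)=0$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:iso}, an $\eps$-isomorphism is a bi-open $\eps$-preserving relation, and an almost total $\eps$-preserving relation yields an $\eps$-isomorphism. Apply Theorem~\ref{thm:main}.
\end{proof}

A real error $\eps\notin D$ can be allowed here, with the same proof, by reading $\varphi^\eps$ as $\bigwedge_{\delta>\eps}\varphi^\delta$.

\begin{corollary}\label{cor:corr}
Assume (C1) and (C2), and let $\B\in\class$ be separable. Then $d_\corr(\A,\B)<\eps$ if and only if $\B\models\sigma_\delta$ for some $\delta\in(0,\eps)$, and $\B\models\sigma_{0^+}$ if and only if $d_\corr(\A,\B)=0$.
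\end{corollary}
\begin{proof}
By Lemma~\ref{lem:corr}, (C1) also holds with ``bi-open'' in place of ``almost total''. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Remarks on the hypotheses}

The following two remarks compare our assumptions with the wording of~\cite{HP}. Neither is used above.

\begin{remark}\label{rem:metric}
Definition 2.1 of~\cite{HP} can be read as letting the formula for $d(u,v)\leq r$ vary with the structure. For a good vocabulary, Corollary~\ref{cor:iso} holds under this reading too. Let $\good(k)$ be the sets of atomic formulae from \cite[Definition 2.8]{HP}, and choose a decreasing sequence $0<\eta_k\leq2^{-k-1}$. Let $N_k(u,v)$ be the conjunction of the formulae $\forall\bar z\,(\varphi(u,\bar z)\to\varphi^{\eta_k}(v,\bar z))$, where $\varphi\in\good(3k)$ and $u$, respectively $v$, is substituted for any chosen set of variables of $\varphi$.

For $b\in\B\in\class$, the sets defined by $N_k(b,v)$ decrease with $k$, and they are neighbourhoods of $b$ by 2.8(iv). Suppose that $N_k(b,b_k)$ holds for all $k$. If $\varphi\in\good(k)$ holds of $(b,\dots,b)$ and $i_1,\dots,i_m\geq k$, then inserting the $b_i$ one index at a time gives $\varphi^\delta(b_{i_1},\dots,b_{i_m})$ for some $\delta\leq2^{-k}$; the intermediate formulae lie in $\good(3k)$ by 2.8(iii). By 2.8(v), applied with the constant sequence $b$, the sequence $(b_k)$ is Cauchy. This stays true if the even or the odd terms are replaced by $b$, so $b_k\to b$. Hence the sets form a neighbourhood base at $b$, and the $N_k$ can replace the formulae $d(u,v)\leq r$ in Definition~\ref{def:formulae}.
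\end{remark}

\begin{remark}\label{rem:counter}
Without a continuity assumption, a correspondence notion need not have any $\Logic{\omega_1}$-sentence for distance $0$. Give $\omega^\omega$ its usual ultrametric. For a nonempty countable linear order $X$, fix a colouring $c\colon\omega^\omega\to X$ with dense fibres. For $t\subseteq\omega$, let $\B_{X,t}$ be $\omega^\omega$ with the relations $d(x,y)\leq r$ for rational $r$, the relations
\[
P_n(x)\iff x(0)=n,\qquad E_k(x,y)\iff k\in t,\ x(0)<y(0),\ c(x)\leq c(y),
\]
and the complements of all these. Put $\varphi^\eps=\varphi$, let $\weakneg$ be complementation, and let the $\eps$-correspondences be the isomorphisms between dense subsets. The structure $\A=\B_{X,\emptyset}$ does not depend on $X$.

Call a set \emph{free} if no $E_k$ holds on any of its pairs. For $t\neq\emptyset$, the structure $\B_{X,t}$ has a dense free set if and only if $X$ is ill-founded. Indeed, points of such a set taken from $P_0,P_1,\dots$ have strictly decreasing colours, and if $p_0>p_1>\cdots$ in $X$, then $\bigcup_n(P_n\cap c^{-1}(p_n))$ is dense and free. Any two countable dense free sets are isomorphic by back-and-forth, while a pair satisfying some $E_k$ determines $t$. So two structures with different $t$ have isomorphic dense subsets exactly when both have dense free sets. Hence, on any class containing one $\B_{X_t,t}$ for each $t$, the transitivity axiom (iv) of \cite[Definition 2.12]{HP} holds. The other axioms are immediate.

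By a theorem of Karp~\cite{Karp}, for each ordinal $\alpha$ there are a well-order $X$ and an ill-founded linear order $Y$, of size at most $|\alpha|+\aleph_0$, that are back-and-forth equivalent up to rank $\alpha$. Then so are $\B_{X,t}$ and $\B_{Y,t}$: the answers to a new point that respect $d$ and the $P_n$ form a nonempty open set, which contains every colour. Now list the $\Logic{\omega_1}$-sentences as $\tau_t$, $\emptyset\neq t\subseteq\omega$. Taking $\alpha$ to be the quantifier rank of $\tau_t$, we can choose $X_t$ so that $\B_{X_t,t}\models\tau_t$ if and only if $d_\corr(\A,\B_{X_t,t})\neq0$. In the resulting class no $\tau_t$ expresses distance $0$ from $\A$. If $2^{\aleph_1}=2^{\aleph_0}$, the same argument with orders of size at most $\aleph_1$ also rules out $\Logic{\omega_2}$-sentences for positive distances.
\end{remark}

\end{document}
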